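\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\begin{document}

\title{\textbf{Collapse and Expansion of Anisotropic Stars with a Prescribed Equation of State in $f(R,T)$ Theory of Gravity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we construct collapsing and expanding anisotropic stars without heat flux for which the equation of state is chosen in advance. The stars are shear-free, have a regular centre and match the Schwarzschild vacuum without a surface layer. One ordinary differential equation generates them for every barotropic law $0\le p<2\ve/3$ between the effective mean pressure and density, and the constant $2/3$ is sharp. Under an explicit condition on the initial radius, the collapse forms a single apparent horizon and ends in a singularity that no observer can see. For $p\le\ve/3$ the expanding star reaches every radius. For $0\le dp/d\ve\le1/3$ the dominant energy condition is proved during the whole collapse. The solutions hold for $f=R+2\lambda T$ and, with the equation of state fixed by the theory, in large classes of nonlinear $f(R,T)$ models. The role of the coupling $\lambda$ is found explicitly.
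\end{abstract}

\section{Introduction}

The fate of a massive body is a basic test of any theory of gravity. A model of such a body should be regular at its centre, obey an equation of state and the energy conditions, and join a vacuum exterior. We seek such models in the $f(R,T)$ theory of Harko et al. \cite{H}, whose Lagrangian depends on the Ricci scalar $R$ and on the trace $T$ of the stress-energy tensor. Its most studied models are
\begin{equation}\label{model}
f(R,T)=f_1(R)+f_2(T),
\end{equation}
especially the linear one, $f=R+2\lambda T$.

Glass \cite{G} generated anisotropic solutions of Einstein's equations from one function and an exponent $\alpha$. Abbas and Ahmed \cite{AA} carried the method to the linear model and presented a collapsing example with $\alpha=-5/2$ and an expanding example with $\alpha=3/2$. Cylindrical and Gauss--Bonnet versions followed \cite{ext}. In this method the matter is read off from a chosen metric, so the equation of state is not controlled. Moreover, as we show below, the solutions with $\alpha<-2$ cannot have a regular centre.

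Goswami et al. \cite{Go} found a collapsing star with heat flux in quadratic $f(R)$ gravity, and noted that constant $R$ is an exceptional case of the matching problem. Further $f(R)$ interiors were obtained from particular metrics in \cite{Ch}. Obstructions to homogeneous collapse in $f(R)$ gravity are studied in \cite{obs}, and dissipative collapse in $f(R,T)$ gravity in \cite{diss}.

The classical model of Oppenheimer and Snyder \cite{OS} is shear-free and has no pressure. Collins and Wainwright \cite{CW} showed that inhomogeneous, shear-free, irrotational barotropic perfect fluids which expand or contract admit no comoving surface of zero pressure. For anisotropic matter, Giamb\`o et al. \cite{GG} integrated a class of shearing solutions with special constitutive laws. Ivanov \cite{I} gave the general local form of the shear-free solutions and integrated several cases, including uniform density and proportional pressures.

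Here we prescribe an arbitrary barotropic law for the mean pressure, and solve the shear-free problem globally, from the centre to the vacuum boundary and from untrapped data to the singularity. To our knowledge this is new even in general relativity. Theorems 1 and 2 describe the collapse and the expansion, and Theorem 3 gives the energy condition.

\section{$f(R,T)$ theory of gravity}

We use the field equations of \cite{AA}, with $L_m=\rho$ and unit gravitational coupling:
\begin{equation}\label{fe}
f_RG_{\mu\nu}=(1+f_T)T_{\mu\nu}-\rho f_Tg_{\mu\nu}+\frac{f-Rf_R}{2}g_{\mu\nu}
+(\nabla_\mu\nabla_\nu-g_{\mu\nu}\square)f_R .
\end{equation}
In comoving coordinates,
\begin{gather*}
ds^2=W^2dt^2-X^2dr^2-Y^2d\Omega^2,\qquad 0\le r\le1,\\
T^\mu{}_\nu={\rm diag}(\rho,-P_r,-P_\bot,-P_\bot),\qquad
G^\mu{}_\nu={\rm diag}(\ve,-p_r,-p_\bot,-p_\bot).
\end{gather*}
We call $\ve,p_r,p_\bot$ the effective variables. The mean pressures are $P=(P_r+2P_\bot)/3$ and $p=(p_r+2p_\bot)/3$, so $T=\rho-3P$ and $R=3p-\ve$. A dot means $\partial_t$ and a prime means $\partial_r$. With $U=\dot Y/W$ and $E=Y'/X$, the Misner--Sharp mass satisfies \cite{MS,I}
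\begin{equation}\label{ms}
2m=Y(1+U^2-E^2),\qquad 2m'=\ve Y^2Y',\qquad 2\dot m=-p_rY^2\dot Y .
\end{equation}
The two fundamental forms of the surface $r=1$ match those of a timelike surface in the Schwarzschild spacetime of mass $M$ exactly when $m=M$ and $p_r=0$ there \cite{MS}.

\medskip\noindent\textbf{Matter variables.}
Suppose that, at all values of $(R,T)$ which the solution takes,
\begin{equation}\label{branch}
f_R=1,\qquad f=R+h(T),\qquad f_T=h_T,
\end{equation}
where $h(0)=0$. Then Eq.(\ref{fe}) is equivalent to
\begin{gather}
\rho=\ve-\frac h2,\qquad \rho+P_i=\frac{\ve+p_i}{1+h_T}\quad(i=r,\bot),\label{inv}\\
T+2h=4\ve-\frac{3(\ve+p)}{1+h_T}.\label{tr}
\end{gather}
The last equation is the identity $T=4\rho-3(\rho+P)$. That $h(T)$ amounts to a redefinition of the matter is known \cite{FC}. We use this reduction in four classes of smooth Lagrangians. Put $N=(1+2\lambda)(1+4\lambda)$.

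\begin{itemize}
\item[(a)] $f=R+2\lambda T$ with $N\ne0$. Here $h=2\lambda T$ and
\begin{equation}\label{lin}
\rho=\frac{\ve}{1+2\lambda}+\frac{\lambda(\ve+3p)}{N},\qquad
P_i=\frac{p_i}{1+2\lambda}-\frac{\lambda(\ve+3p)}{N}.
\end{equation}
Any law $p(\ve)$ is allowed. It is related to the law $P(\rho)$ through $\ve=(1+\lambda)\rho-3\lambda P$ and $p=\lambda\rho+(1+5\lambda)P$. The determinant $N=1+6\lambda+8\lambda^2$ corrects the factor $1+6\lambda+12\lambda^2$ of \cite{AA}.

\item[(b)] Any $f$ with $f=f_T=0$ and $f_R=1$ at $R=T=0$. We take $p=\ve/3$, $h=0$, $\rho=\ve$ and $P_i=p_i$, so that $R=T=0$. This includes every $f(R)$ model with $f(0)=0$ and $f_R(0)=1$.

\item[(c)] The model (\ref{model}) with any $f_1=R+O(R^2)$, and with $f_2=h$ satisfying $h_T>0\ge h_{TT}$ for $T\ge0$. We take $p=\ve/3$, so that $R=0$. Eq.(\ref{tr}) becomes $4\ve=(1+1/h_T)(T+2h)$. Its right side has positive derivative and runs from $0$ to $\infty$, so it defines a smooth $T(\ve)>0$.

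\item[(d)] The non-separable models $f=R+2\lambda T+F(R+\beta T)$, with any $F(z)=O(z^2)$, $\lambda>0$ and $0\le\beta\le N/(1+8\lambda)$. We use Eq.(\ref{lin}) and take
\[
1-\frac{3p}{\ve}=\frac{8\lambda\beta}{N-\beta}\in[0,1].
\]
Since $NT=8\lambda\ve+\ve-3p$, this gives $R+\beta T=0$.
\end{itemize}

In each class, Eq.(\ref{branch}) holds both in the star and in the Schwarzschild exterior. Thus $f_R$ is constant across the surface and the other terms of Eq.(\ref{fe}) are locally bounded. The matched spacetime therefore solves Eq.(\ref{fe}) in the sense of distributions, without a surface layer. Rosa \cite{Ro} also imposes continuity of $R$, $T$ and their gradients, in order to control the separate terms of $\nabla_\mu\nabla_\nu f_R$. These conditions hold in class (b), and they are not needed when $f_R$ is constant.

\medskip\noindent\textbf{The generating equation.}
The absence of heat flux means $\dot Y'=\dot YW'/W+Y'\dot X/X$. For the ansatz $\dot X/X=\alpha\dot Y/Y$ of \cite{G,AA}, it gives the velocity and the expansion scalar as
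\begin{equation}\label{glass}
U=H(t)Y^\alpha,\qquad \Theta=(2+\alpha)H(t)Y^{\alpha-1}.
\end{equation}
Those papers take $H=1$. This is a restriction, because $U$ is unchanged by a relabelling of $t$. At a regular centre $U/Y$ is finite, so $H\neq0$ requires $\alpha\ge1$. For $\alpha>1$ we have $\Theta=0$ at the centre. A star whose centre contracts or expands must therefore have $\alpha=1$, the shear-free value that was excluded in \cite{G}.

For $\alpha=1$ we may choose $r$ so that $X=\psi^2$ and $Y=r\psi^2$. We prescribe a smooth law $p(\ve)$, $\ve>0$, with
\begin{equation}\label{eos}
0\le p<\tfrac23\ve .
\end{equation}
The initial slice is that of marginally bound Oppenheimer--Snyder collapse. It is a flat ball of mass $M>0$ and radius $a_0>2M$:
\begin{equation}\label{data}
\psi^2=a_0,\qquad \ve=3H^2=\ve_0:=6M/a_0^3 .
\end{equation}
Define $n$ by $dn/n=d\ve/(\ve+p)$, with $n=a_0^{-3}$ at $\ve_0$. Then $\ve(n)$ maps $(0,\infty)$ increasingly onto itself. The specific energy $\eta(n)=\ve/n$ is nondecreasing, since $d\ln\eta/d\ln n=p/\ve$. Its initial value is $\eta_0=6M$.

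The Bianchi identity $\dot\ve+6(\ve+p)\dot\psi/\psi=0$ gives $n=\psi^{-6}$. With $\tau=H^2$, the $00$ equation becomes
\begin{equation}\label{gen}
\psi''+\frac2r\psi'=-\frac14\psi^5\left[\ve(\psi^{-6})-3\tau\right],\qquad \psi(0)=c,\quad\psi'(0)=0 .
\end{equation}
This is the Lichnerowicz--York form of the Hamiltonian constraint \cite{LY}. We call a positive solution on $[0,1]$ a \emph{slice}. The slices correspond to an open set of pairs $(c,\tau)$, and $\psi$ is smooth in $(r^2,c,\tau)$. The surface radius is $a=\psi(1)^2$.

Conversely, suppose that a smooth family of slices, labelled by $a$, satisfies
\begin{equation}\label{need}
m(1)=M,\qquad \tau>0,\qquad w:=a\,\partial_a\ln\psi^2>0\ \text{ on }[0,1],
\end{equation}
where $m$ is computed with $U^2=\tau Y^2$. Then
\begin{equation}\label{metric}
ds^2=\frac{w^2}{\tau a^2}\,da^2-\psi^4(dr^2+r^2d\Omega^2)
\end{equation}
is smooth at the centre and has $G_{01}=0$ and $G^0{}_0=\ve(\psi^{-6})$. By the Bianchi identity its mean pressure is $p(\ve)$, and by Eq.(\ref{ms}) $p_r(1)=0$. It collapses for $t=-a$ and expands for $t=a$. The problem is thus to satisfy (\ref{need}) along a whole curve of slices.

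\section{Generating Solutions}

Let $x=\ln r$, $\chi=2m/Y$ and $\bar\ve=6m/Y^3$. On a slice, $E=1+2r\psi'/\psi$ and $\chi=1+\tau Y^2-E^2$. Eq.(\ref{gen}) gives
\begin{gather}
Y_x=EY,\qquad \ve_x=3(\ve+p)(1-E),\qquad 2m_x=\ve Y^3E=\eta r^3E,\label{s1}\\
E_x=Y^2\left(\tau+\tfrac16\bar\ve-\tfrac12\ve\right)=E^2-1-\tfrac12Y^2(\ve-\bar\ve),\label{s2}\\
Y^3(\ve-\bar\ve)=\int_0^rY^3\ve'\,dr.\label{s3}
\end{gather}

Call a slice \emph{bound} if $\ve\ge3\tau$ at the centre, and \emph{unbound} if $\ve\le3\tau$ there. In the case of equality $\psi$ is constant. If $\ve>3\tau$ at the centre, then $\psi$ begins to decrease. This raises $\ve$, so Eq.(\ref{gen}) keeps $\psi'<0$ on $(0,1]$. The opposite case is symmetric. Hence
\begin{equation}\label{types}
\begin{array}{lllll}
\text{bound:}&\psi'\le0,&E\le1,&\ve\ge3\tau,&\ve\ge\bar\ve,\\
\text{unbound:}&\psi'\ge0,&E\ge1,&\ve\le3\tau,&\ve\le\bar\ve,
\end{array}
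\end{equation}
with strict inequalities for $r>0$ unless $\psi$ is constant. On a bound slice, Eq.(\ref{s2}) also gives $E_x\le0$. If $m(1)=M$, then $\ve/\bar\ve=\eta(a^{-3})/\eta_0$ at the surface. So a slice of mass $M$ is bound when $a\le a_0$ and unbound when $a\ge a_0$.

Next let $\delta$ be the derivative along a nonzero vector of the $(c,\tau)$ plane, and put $w=\delta Y/Y$ and $\mu=2\delta m$. Then $\delta E=w_x$ and $\delta\ve=-3(\ve+p)w$. Varying Eq.(\ref{gen}), the definition of $m$ and the last of Eqs.(\ref{s1}), we get
\begin{align}
(Yw_x)_x&=Y^3\left(Vw+\tfrac32\delta\tau\right),\qquad V=3\tau+\tfrac12(\ve+3p),\label{v1}\\
\mu&=2mw+Y^3(\delta\tau+2\tau w)-2YEw_x,\label{v2}\\
\mu_x&=Y^3(\ve w_x-3pEw).\label{v3}
\end{align}
Since $(\ve Y^3)_x=3Y^3(\ve+p-pE)$, Eq.(\ref{v3}) integrates to
\begin{equation}\label{v4}
\mu=\ve Y^3w-3\int_0^r(\ve+p)Y^3w\,\frac{dr}{r}.
\end{equation}
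Eliminating $\delta\tau$ between Eqs.(\ref{v1}) and (\ref{v2}), and then using Eq.(\ref{s2}), we also obtain
\begin{align}
(w_x/Y^2)_x&=\tfrac12(\ve-\bar\ve+3p)w+\tfrac32\mu/Y^3,\label{v5}\\
u_{xx}&=\left[1+Y^2\left(\ve-\bar\ve+\tfrac32p\right)\right]u+\tfrac32\mu/Y^2,\qquad u=w/Y.\label{v6}
\end{align}
The key fact is that a variation which preserves the total mass moves all shells in the same direction.

\begin{lemma}
Consider a slice with $\tau\ge0$. Assume either that it is bound, or that it is unbound with $p\le\ve/3$ and $1+Y^2(\ve-\bar\ve)>0$. If $w$ vanishes somewhere on $[0,1]$, then $\mu(1)\ne0$.
\end{lemma}

\begin{proof}
Let $w(r_0)=0$. Eq.(\ref{v1}) reads $\Delta w=Vw+\frac32\delta\tau$, where $\Delta$ is the Laplacian of the slice and $V>0$. If $\delta\tau=0$, then $w(0)\ne0$ and $|w|$ increases, which is impossible. After a change of sign we may assume $\delta\tau>0$.

Now $w$ has no nonnegative interior maximum, so $w<0$ on $[0,r_0)$ and $w_x(r_0)\ge0$. By Eq.(\ref{v1}), $w>0$ and $w_x>0$ on $(r_0,1]$. If $r_0>0$, Eq.(\ref{v4}) gives $\mu(r_0)>0$. If $r_0=0$, then $w=\frac14\delta\tau Y^2+O(r^4)$ and $\mu_x=(2\ve-3p)Y^3w+O(r^7)$, so $\mu>0$ for small $r>0$. It remains to show that $\mu_x\ge0$ beyond $r_0$ for as long as $\mu\ge0$.

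In the bound case, $w_x/Y^2$ is then nondecreasing by Eq.(\ref{v5}), while $E$ is nonincreasing. At a point with $E>0$, it follows that
\[
w=\int_{\ln r_0}^{x}w_x\,dx\le\frac{w_x}{Y^2E}\int_{\ln r_0}^{x}Y^2E\,dx\le\frac{w_x}{2E}.
\]
The inequality $2Ew\le w_x$ is trivial where $E\le0$. Thus $\mu_x\ge Y^3(\ve-\frac32p)w_x>0$.

In the unbound case, Eq.(\ref{v6}) gives $u_{xx}\ge0$. Since $u_x\ge0$ at $r_0$ (as a limit if $r_0=0$), we have $w_x\ge Ew$. Thus $\mu_x\ge Y^3(\ve-3p)Ew\ge0$.
\end{proof}

At a slice covered by the Lemma, the map $(c,\tau)\mapsto(a,m(1))$ is a local diffeomorphism, because a vector in its kernel would have $w(1)=\mu(1)=0$. The nearby slices of the same mass therefore form a unique smooth curve labelled by $a$. For $\delta=a\,d/da$ we have $w(1)=1$ and $\mu(1)=0$, so $w>0$ on $[0,1]$. From now on $w$ denotes this function. Eqs.(\ref{ms}) and (\ref{v4}) give the pressures:
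\begin{equation}\label{press}
p_r=-\frac{\mu}{Y^3w}=-\ve+\frac{3}{Y^3w}\int_0^r(\ve+p)Y^3w\,\frac{dr}{r},\qquad p_\bot=\frac{3p-p_r}{2}.
\end{equation}

\subsection{Collapse solution with $a\le a_0$}

\begin{theorem}
For every law (\ref{eos}) and every $a_0>2M$, the contracting data (\ref{data}) have a unique shear-free, flux-free evolution with a regular centre and a Schwarzschild exterior. It continues until $\tau$ vanishes at some $a\ge2M$, or until $a\to0$. The second alternative holds if
\begin{equation}\label{crit}
\frac{\eta(a^{-3})}{\eta_0}<\frac{2}{1+\sqrt{1-2M/a}}\qquad\text{for }\ 2M\le a\le a_0 .
\end{equation}
In the second alternative:
\begin{itemize}
\item[(i)] A slice with $a>2M$ has no trapped or marginal symmetry sphere. A slice with $a\le2M$ has exactly one marginal sphere, and the spheres of the star outside it are future trapped.
\item[(ii)] Every shell reaches zero radius in finite proper time, and $R_{\mu\nu}R^{\mu\nu}\to\infty$ uniformly as $a\to0$.
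\item[(iii)] The singularity is not visible from any event.
\end{itemize}
\end{theorem}

\begin{proof}
Follow the curve of slices from $a_0$ downwards while $\tau>0$. The slices are bound, so the Lemma applies and $c$ decreases as $a$ decreases. By (\ref{types}),
\[
a\le\psi^2\le c^2\le a_0,\qquad 0<3\tau\le\ve(a^{-3}).
\]
As $a$ tends to any $a_*>0$, a subsequence therefore converges to a bound slice with $\tau\ge0$. The Lemma applies to this slice and extends the curve through it. So (\ref{need}) holds until $\tau=0$ or $a\to0$. Any evolution with the stated properties consists of slices of mass $M$ and must follow this curve, which proves uniqueness.

Suppose that $\tau$ first vanishes at $a_*$. At the surface,
\begin{equation}\label{surf}
E^2=1-2M/a+\tau a^2 .
\end{equation}
Hence $a_*\ge2M$, and $E(1)$ has no zero for $a>a_*$. At $a_*$ we thus have $E\ge E(1)\ge0$, so $Y\le a_*$ and $E=\sqrt{1-2m/Y}\le\sqrt{1-2m/a_*}$. By Eq.(\ref{s1}),
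\[
dm=M\frac{\eta}{\eta_0}E\,d(r^3)\le M\frac{\eta(a_*^{-3})}{\eta_0}\sqrt{1-2m/a_*}\;d(r^3).
\]
Dividing by the square root and integrating gives $2/(1+\sqrt{1-2M/a_*})\le\eta(a_*^{-3})/\eta_0$. This is excluded by (\ref{crit}).

(i) Put $Z_\pm=E\pm\sqrt\tau\,Y$, so that $Z_+Z_-=1-\chi$. The outgoing null expansion has the sign of $Z_-$, and the ingoing one has the sign of $-Z_+$. Both $Z_\pm$ equal $1$ at the centre. At a zero of either, $\chi=1$ and $\ve Y^2\ge\bar\ve Y^2=3$. By Eq.(\ref{s2}), its $x$ derivative there is
\begin{equation}\label{cross}
\tfrac12(1-\ve Y^2)\le-1 .
\end{equation}
So each has at most one zero, and has one exactly when its surface value is nonpositive.

At the surface both are initially positive, $Z_+>Z_-$, and $Z_+Z_-=1-2M/a$. Hence $Z_+(1)>0$ for all $a$, and $Z_-(1)$ has the sign of $a-2M$. This proves (i), and shows that $Z_+>0$ everywhere.

(ii) For $a\le M$, Eq.(\ref{surf}) gives $\tau\ge M/a^3\ge M\psi^{-6}$. Thus $\ve\ge3\tau\to\infty$ uniformly, so $\psi\to0$ and $R_{\mu\nu}R^{\mu\nu}=\ve^2+p_r^2+2p_\bot^2\to\infty$. Along a shell, the element of proper time is $|d\ln\psi^2|/\sqrt\tau\le2\psi^2|d\psi|/\sqrt M$, which is integrable.

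(iii) Use the ingoing Eddington--Finkelstein time $v$ outside the star. On the surface $dv/ds=1/Z_+>0$. Along a future causal curve, $a$ decreases inside the star and $v$ does not decrease outside. So a curve that leaves the star cannot return at a larger $a$. In the exterior region $Y<2M$, the radius decreases along such a curve.

The future of a slice $a=a_1<2M$ therefore contains only interior events with $a\le a_1$ and exterior events with $Y\le a_1$. No event lies in these sets for all $a_1>0$.
\end{proof}

Condition (\ref{crit}) involves only the equation of state and the data. If $p\le\omega\ve$, its left side is at most $(a_0/a)^{3\omega}$. With $z=\sqrt{1-2M/a}$, we have
\[
(1-z^2)(1+z)\le\tfrac{32}{27},\qquad (1-z^2)^2(1+z)\le\tfrac{3456}{3125}<\tfrac98 .
\]
So a black hole forms for every law (\ref{eos}) if $a_0\le8M/3$, and for every law with $p\le\ve/3$ if $a_0<27M/8$. The second case covers all theories of classes (b)--(d), at every mass.

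If $p/\ve\to0$ as $\ve\to0$, fix any ratio $a_0/M>2$ and let $M\to\infty$. The left side of (\ref{crit}) then tends uniformly to $1$. Such matter therefore collapses from arbitrarily weak fields when the mass is large enough. For $p=0$ we recover the Oppenheimer--Snyder solution $\psi^2=a$, $\tau=2M/a^3$.

The constant $2/3$ in (\ref{eos}) cannot be raised. Let $p=\omega\ve$ and $k^2=9(1+\omega)M/a_0$. On the initial slice, Eq.(\ref{v1}) gives
\[
w=w(0)+\frac{6b}{k^2}\left(\frac{\sinh kr}{kr}-1\right)
\]
with a constant $b$. By Eq.(\ref{v4}), the condition $\mu(1)=0$ yields
\[
5\omega\,w(0)=b\left[2-3\omega+O(k^2)\right],\qquad 5\omega\,w(1)=b\left[2+2\omega+O(k^2)\right].
\]
For $\omega>2/3$ and large $a_0/M$ the lapse must vanish somewhere, so no such evolution exists.

\subsection{Expansion with $a\ge a_0$}

\begin{theorem}
Let $0\le p\le\ve/3$ and $a_0>2M$. The expanding data (\ref{data}) have a unique evolution of the same kind for all $a\ge a_0$. It has $2m<Y$ for $r>0$, and $\ve$ is nonincreasing from the centre to the surface. If $\eta_*:=\inf\eta>0$, as for matter with rest mass, every shell with $r>0$ expands to infinite radius over infinite proper time.
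\end{theorem}

\begin{proof}
The slices are unbound. Consider the largest interval $[a_0,a_1)$ on which the curve exists and the Lemma applies. On it $w>0$, so $\sigma=a_0/\psi^2\le1$. Eq.(\ref{s2}) gives $E_x\ge E^2-1$, and hence
\[
(\eta E)_x=\eta\left[E_x-\frac{3p}{\ve}E(E-1)\right]\ge\eta(E-1)\ge0 .
\]
Thus $m$ is a convex function of $r^3$, and $m\le Mr^3$. Also $\ve\ge\ve_0\sigma^4$, because $p\le\ve/3$. With $\chi_0=2Mr^2/a_0<1$, these bounds give $\chi\le\chi_0\sigma<1$ and $\ve Y^2\ge3\chi_0\sigma^2$. Therefore
\begin{equation}\label{quarter}
1+Y^2(\ve-\bar\ve)\ge1-3\chi_0\sigma(1-\sigma)\ge\tfrac14 .
\end{equation}
The right side of Eq.(\ref{gen}) is smallest at the centre. Integrating it twice, we find
\begin{equation}\label{taub}
\ve(a^{-3})\le3\tau\le\ve_0+24\sqrt a/c^5,\qquad a_0\le c^2\le\psi^2\le a .
\end{equation}
If $a_1$ were finite, these bounds would give a limiting slice satisfying (\ref{quarter}), and the Lemma would extend the curve. So $a_1=\infty$.

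Now let $\eta_*>0$. The mass condition $\int_0^1\eta E\,d(r^3)=\eta_0$ gives
\begin{equation}\label{budget}
\int_0^1(E-1)\,d(r^3)\le\eta_0/\eta_*-1 .
\end{equation}
Since $E_x\ge2(E-1)$, the function $(E-1)/r^2$ is nondecreasing. By Chebyshev's integral inequality for the measure $2r\,dr$, the left side of (\ref{budget}) is at least
\[
\frac65\int_0^1(E-1)\frac{dr}{r}=\frac65\ln\frac{a}{c^2}.
\]
So $a/c^2$ is bounded and $\psi\to\infty$ uniformly. By (\ref{taub}), $\tau$ is bounded. Hence the proper time $\int d\ln\psi^2/\sqrt\tau$ diverges.
\end{proof}

Reversing time in Theorem 2 extends the collapsing solutions with $p\le\ve/3$ into the past, through untrapped slices of arbitrarily large surface radius.

\subsection{Behaviour of the matter variables}

\begin{theorem}
Assume, in addition to (\ref{eos}), that $0\le dp/d\ve\le1/3$. Then $|p_r|<\ve$ and $|p_\bot|<\ve$ throughout the solutions of Theorem 1. The same holds throughout those of Theorem 2 if $p\equiv\ve/3$ or if $\eta_0\le\frac54\eta_*$. In all these cases the physical matter obeys the dominant energy condition,
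\[
\rho>|P_r|,\qquad\rho>|P_\bot|,
\]
in class (a) with $\lambda\ge0$ and in classes (b)--(d).
\end{theorem}

\begin{proof}
The assumptions imply $p\le\ve/3$. By Eq.(\ref{press}), $p_r>-\ve$, and $|p_\bot|<\ve$ follows once $p_r<\ve$ is known. Put
\[
J=(\ve-p_r)Y^3w,\qquad B=\frac{u_x}{u},\qquad \theta=1-\frac{3p}{\ve},\qquad \kappa=3\left(\frac{dp}{d\ve}-\frac p\ve\right).
\]
Then $0\le\theta\le1$ and $\theta-1\le\kappa\le\theta$. Eqs.(\ref{s1}) and (\ref{v3}) give
\[
J_x=2\ve Y^3wD,\qquad D=B+2+\theta\left(E-\tfrac12\right),\qquad \theta_x=\kappa(4-\theta)(E-1).
\]
The function $J$ is positive for small $r>0$, where $p_r\to p$, and at the surface, where $p_r=0$. Suppose that it is nonpositive somewhere in between. It then has an interior minimum at which $p_r\ge\ve$, $D=0$ and $D_x\ge0$.

At that point $B=-2-\theta(E-\frac12)$, and Eq.(\ref{v6}) gives $B_x\le1-B^2-\frac12\theta\ve Y^2-3\chi$. With Eq.(\ref{s2}), we get
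\begin{align}
D_x\le{}&1-\theta+\theta E^2-B^2-\theta\ve Y^2-\left(3-\tfrac32\theta\right)\chi\nonumber\\
&+\kappa(4-\theta)(E-1)\left(E-\tfrac12\right).\label{Dx}
\end{align}
We show that the right side is negative. Note that $\chi>0$ when $|E|\le1$, and also on unbound slices.

\emph{Case $\frac12\le E\le1$.} Here $B^2\ge4$ and the last term is at most $\frac14$. So $D_x\le1-4+\frac14<0$.

\emph{Case $0\le E\le\frac12$.} Here $B^2\ge\frac94$, $\chi\ge\frac34$, and the last term is at most $\frac32$. So $D_x\le1-\frac94-\frac98+\frac32<0$.

\emph{Case $E=-q<0$.} This occurs only on bound slices with $a<2M$. There $Z_-<0<Z_+$, so $\chi>1$ and $\tau Y^2>q^2$. Dropping $-B^2$ from (\ref{Dx}) leaves
\[
D_x\le-2+\theta\left(5q^2+6q+\tfrac52-\ve Y^2\right).
\]
It is therefore enough to prove
\begin{equation}\label{low}
\ve Y^2>5q^2+6q+\tfrac12 .
\end{equation}
The function $\Phi(\psi)=\psi^5(\ve-3\tau)=\eta/\psi-3\tau\psi^5$ increases outwards. One integration of Eq.(\ref{gen}) gives $1-E\le\frac16Y^2(\ve-3\tau)$. Hence $\ve Y^2>3q^2+6q+6$, which proves (\ref{low}) for $q\le8/5$. If $q>8/5$ and $\ve\ge9\tau$, then $\ve Y^2>9q^2$ proves it.

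Finally let $\ve<9\tau$. Multiplying Eq.(\ref{gen}) by $\psi'$ and integrating gives $\psi'^2\le\frac12\int_\psi^c\Phi(\xi)\,d\xi$. Substitute $y=(\xi/\psi)^6$ and use $\ve(n/y)\le\ve(n)/y$ for $y\ge1$. This yields
\[
(1+q)^2\le\frac{\ve Y^2}{3}\int_1^{(c/\psi)^6}\left(\frac1y-\frac13\right)dy
\le\frac{\ve Y^2}{3}\left(\ln3-\frac23\right)<\frac{\ve Y^2}{6},
\]
which again gives (\ref{low}).

\emph{Case $E\ge1$.} If $p\equiv\ve/3$, then $\theta=\kappa=0$ and $D_x<-3$. For $1\le E\le2$ and any of the allowed laws, $B^2\ge4+4\theta(E-\frac12)$ gives
\[
D_x<-3+\theta(5E^2-10E+3)\le0 .
\]
It remains to check that $E<2$ when $\eta_0\le\frac54\eta_*$. On the slices of Theorem 2 we have $\chi<1$, so $0\le E_x\le E^2+\frac12\le\frac32E^2$. If $E(1)\ge2$, then $E\ge2/(1+y)$ with $y=-3x$, and
\[
\int_0^1(E-1)\,d(r^3)\ge\int_0^1\frac{1-y}{1+y}\,e^{-y}dy>\int_0^1(1-y)^3dy=\frac14 .
\]
This contradicts (\ref{budget}). Hence $p_r<\ve$ in all the stated cases.

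For the physical matter, Eqs.(\ref{inv}) and (\ref{tr}) give $\rho+P_i>0$ and
\[
(1+h_T)(\rho-P_i)=\ve-p_i+\tfrac12\left[(1+h_T)T-(\ve-3p)\right].
\]
In classes (b) and (c) the bracket is nonnegative, because $\ve=3p$ and $T\ge0$. In classes (a) and (d) it equals $4\lambda(\ve+3p)/(1+4\lambda)\ge0$.
\end{proof}

Horizon formation does not depend on exact uniformity of the data. Replace $n=\psi^{-6}$ by $n=\nu(r)\psi^{-6}$, where $\nu$ is any smooth even function sufficiently close to $1$. On a given compact interval of $a$, the implicit function theorem gives a nearby curve of slices of mass $M$. The inequalities $w>0$, $\tau>0$ and $|p_i|<\ve$ are strict and persist, as does the negative sign in (\ref{cross}). So the single horizon and the energy condition hold on that interval for a family containing a free function.

Eq.(\ref{lin}) displays the effect of $\lambda$. The anisotropy is $P_r-P_\bot=(p_r-p_\bot)/(1+2\lambda)$, and at the surface $P_r=-\lambda(\ve+3p)/N$. For $\lambda>0$ the outer layers are thus under radial tension.

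Some tension is unavoidable in the linear model with $\lambda>0$. Suppose that a regular flux-free star has $\rho,P_r,P_\bot\ge0$. Then $\ve+p_r$ and $|p_\bot-p_r|$ are bounded by constant multiples of $p_r=\lambda\rho+(1+3\lambda)P_r+2\lambda P_\bot$. The Bianchi identity
\[
p_r'=-(\ve+p_r)W'/W+2(p_\bot-p_r)Y'/Y
\]
and Gronwall's inequality, applied inwards from $p_r(1)=0$, force $p_r\equiv0$. Hence $\rho\equiv0$.

\section{Conclusion}

The generating solution of Glass \cite{G}, used in $f(R,T)$ gravity by Abbas and Ahmed \cite{AA}, describes a star with a contracting or expanding regular centre only when $\alpha=1$. We have kept the function $H(t)$ in this case and let the junction condition determine it. This gives a matched anisotropic star for every effective mean-pressure law $0\le p<2\ve/3$, and the upper constant is optimal. The same geometries solve nonlinear theories, both separable and non-separable, on the branch $f_R=1$.

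For the collapse, condition (\ref{crit}) guarantees that an untrapped star develops a single apparent horizon and a hidden curvature singularity. For the expansion with $p\le\ve/3$, no horizon appears, and matter with rest mass disperses. When $0\le dp/d\ve\le1/3$, the dominant energy condition holds from the initial slice to the singularity.

The solutions are defined by Eq.(\ref{gen}) and are in general not elementary functions. As in the original method, the anisotropic part of the stress is fixed by a kinematic condition rather than by a microscopic model. Stability against perturbations with shear is not addressed here.

\begin{thebibliography}{99}
\bibitem{H} T. Harko, F.S.N. Lobo, S. Nojiri and S.D. Odintsov, Phys. Rev. D \textbf{84}, 024020 (2011).
\bibitem{G} E.N. Glass, Gen. Relativ. Gravit. \textbf{45}, 2661 (2013), arXiv:1309.7092.
\bibitem{AA} G. Abbas and R. Ahmed, Eur. Phys. J. C \textbf{77}, 441 (2017), arXiv:1706.08846.
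\bibitem{ext} \emph{Models of collapsing and expanding cylindrical source in $f(R,T)$ theory}, arXiv:1901.04302; \emph{Models of anisotropic self-gravitating source in Einstein--Gauss--Bonnet gravity}, arXiv:1811.00382.
\bibitem{Go} R. Goswami, A.M. Nzioki, S.D. Maharaj and S.G. Ghosh, Phys. Rev. D \textbf{90}, 084011 (2014), arXiv:1409.2371.
\bibitem{Ch} \emph{Conformally flat collapsing stars in $f(R)$ gravity}, arXiv:1808.06545; \emph{Collapse in $f(R)$ gravity and the method of $R$ matching}, arXiv:1909.04411.
\bibitem{obs} \emph{Is gravitational collapse possible in $f(R)$ gravity?}, arXiv:2202.04439; S. Chakrabarti, A. Ganguly, R. Gannouji and C. Singha, arXiv:2604.08806.
\bibitem{diss} \emph{Formation of singularity and apparent horizon for dissipative collapse in $f(R,T)$ theory of gravity}, arXiv:2502.05217.
\bibitem{OS} J.R. Oppenheimer and H. Snyder, Phys. Rev. \textbf{56}, 455 (1939).
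\bibitem{CW} C.B. Collins and J. Wainwright, Phys. Rev. D \textbf{27}, 1209 (1983).
\bibitem{GG} R. Giamb\`o, F. Giannoni, G. Magli and P. Piccione, Commun. Math. Phys. \textbf{235}, 545 (2003).
\bibitem{I} B.V. Ivanov, \emph{Evolving spheres of shear-free anisotropic fluid}, arXiv:1103.4225.
\bibitem{MS} C.W. Misner and D.H. Sharp, Phys. Rev. \textbf{136}, B571 (1964).
\bibitem{FC} S.B. Fisher and E.D. Carlson, Phys. Rev. D \textbf{100}, 064059 (2019).
\bibitem{Ro} J.L. Rosa, Phys. Rev. D \textbf{103}, 104069 (2021), arXiv:2103.11698.
\bibitem{LY} A. Lichnerowicz, J. Math. Pures Appl. \textbf{23}, 37 (1944); J.W. York, Phys. Rev. Lett. \textbf{28}, 1082 (1972).
\end{thebibliography}

\end{document}
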